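\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\let\eps=\varepsilon
\def\dvec{\boldsymbol{d}}
\def\E{\mathbb{E}}
\def\Prob{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\Ent{\mathsf{H}}
\def\Inf{\mathsf{I}}
\def\calB{\mathcal{B}}
\def\calF{\mathcal{F}}
\def\calL{\mathcal{L}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ov}{ov}

\title{A sharp threshold for the higher-order degrees\\ of random uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $t$-degree sequence of a hypergraph records how many edges contain each set of $t$ vertices. Fix $t\ge2$ and let $r\le n/2$ grow faster than every power of $\log n$. We estimate the number of $r$-uniform hypergraphs on $n$ vertices that share the $t$-degree sequence of a random one with $m$ edges. There is a sharp threshold at $m\sim\frac{t-1}{2}\binom nt\log r/\log\binom nr$. Above it, the number is given, to first order in the exponent, by treating the degrees as independent. Below it, the degrees carry almost all of the information in the hypergraph. When $r/n$ has a limit in $(0,\frac12)$, the transition is all-or-nothing. Below the threshold the degrees determine almost every edge up to $o(n)$ vertices, while above it two hypergraphs with the same degrees overlap no more than independent ones do.
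\end{abstract}

\section{Introduction}\label{s:intro}

Given an $r$-uniform hypergraph on $[n]=\{1,\ldots,n\}$ and a set $T$ of $t$ vertices, let $d_T$ be the number of edges containing $T$. The vector $\dvec=(d_T)$ is the \emph{$t$-degree sequence}. For $t=1$ it is the usual degree sequence and for $t=2$ it lists the codegrees. It is constant exactly when the hypergraph is a $t$-design.

A central lesson of asymptotic enumeration is that the vertex degrees of a random graph or hypergraph behave much like independent random variables. McKay and Wormald~\cite{MW} formulated this principle for graphs. Kam\v cev, Liebenau and Wormald~\cite{KLW} proved it for hypergraphs with moderate edge size. Greenhill, Isaev, Makai and McKay~\cite{GIMM} proved it for all $3\le r\le n-3$ when there are sufficiently many edges and non-edges. Our starting point is the question of how far the principle extends to $t\ge2$.

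It must fail somewhere. If the $t$-degrees were independent with a large mean $d$, a typical sequence would have probability about $d^{-\binom nt/2}$. But a sequence that occurs at all is at least as likely as a single hypergraph. For large $r$ these two probabilities cross when the number of edges is about
\[
 \frac{t-1}{2}\,\binom nt\,\frac{\log r}{\log\binom nr}.
\]
We prove that, to first order in the exponent, this is the only obstruction. In particular, the independence estimate is correct even when the prescribed degrees outnumber the edges by a factor $r^{1-o(1)}$.

Earlier enumeration results for $t\ge2$ and large edges use Fourier inversion. They are more precise than ours, and apply to designs and related structures, but they need far more edges. Kuperberg, Lovett and Peled~\cite{KLP} count $t$-designs with at least $n^{Ct}$ blocks and non-blocks, for a large constant $C$. The analogous problem for sign vectors with $t=2$ is to count partial Hadamard matrices. It was studied by de Launey and Levin~\cite{dLL}, and Davis~\cite{Davis} treats $m\ge Cn^3$ sign vectors. For comparison, our threshold for $t=2$ and $r=n/2$ is $\frac14n\log_2n$.

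The closest earlier work on the threshold itself is by Bresler, Guo, Polyanskiy and Yao~\cite{BGPY}, continuing~\cite{BGP}. For $t=2$ and fixed $r$, they show that recovery of a random hypergraph from its codegrees has an all-or-nothing transition at $m=n^{2r/(r+1)+o(1)}$. In their range most codegrees are zero and the edges can be found as cliques. In ours all degrees are large. Our problem can also be viewed as the decomposition of a random Boolean tensor; see Wein~\cite{Wein} for background. If the degrees are reduced modulo~2, it becomes the decoding of high-rate Reed--Muller codes, studied by Abbe, Shpilka and Wigderson~\cite{ASW}.

We estimate the entropy of $\dvec$ by exposing one vertex at a time. It is tempting to condition on everything exposed so far and to show that the degrees involving the next vertex are then well spread. This cannot work below $t$ times the threshold, because the incidences of a single vertex have too little entropy. We therefore condition only on the earlier \emph{degrees}, and use the remaining uncertainty about the edges as a second source of randomness. The outcome is a recurrence which says that one more vertex reveals as much as a certain number of whole edges.

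Several ingredients are borrowed. Adding vertices and edges one at a time is the cavity method~\cite{ASS}, used with two growing parameters in~\cite{BKR}. Revealing a few variables to make the others nearly independent is the pinning argument of~\cite{Montanari,CKPZ}. Our Fourier estimate uses the growth of level sets, as in Hal\'asz~\cite{Halasz}. The use of cumulants in Section~\ref{s:overlap} comes from independent component analysis~\cite{Comon}.

\subsection{Notation, assumptions and the enumeration result}

The integer $t\ge2$ is fixed and $n\to\infty$. Logarithms are natural, and a.a.s.\ means with probability $1-o(1)$. We assume throughout that $r=r(n)$ satisfies
\begin{equation}\label{assume}
 r\le n/2\qquad\text{and}\qquad \frac{\log r}{\log\log n}\to\infty .
\end{equation}
Thus $\log n=r^{o(1)}$. Complementing every edge induces a bijection on $t$-degree sequences, so our results also cover edge size $n-r$.

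Let $h(x)=-x\log x-(1-x)\log(1-x)$, and put $p=r/n$ and $h=h(p)$. Then $\log\binom nr\sim nh$. Define the threshold and the average $t$-degree by
\[
 m^*:=\frac{t-1}{2}\binom nt\frac{\log r}{nh},
 \qquad
 d:=m\binom rt\Big/\binom nt .
\]
Let $H_r(\dvec)$ be the number of simple $r$-uniform hypergraphs on $[n]$ with $t$-degree sequence~$\dvec$.

\begin{theorem}\label{thm:main}
Assume \eqref{assume} and $1\le m=o\bigl(\binom nr^{1/2}\bigr)$. Let $\dvec$ be the $t$-degree sequence of a uniformly random simple $r$-uniform hypergraph on $[n]$ with $m$ edges.
\begin{itemize}
\item[\emph{(a)}] If $m\ge m^*$, then a.a.s.
\[
 H_r(\dvec)=\binom{\binom nr}{m}\,d^{-(1/2+o(1))\binom nt}.
\]
\item[\emph{(b)}] For every $\eps>0$ there is $c>0$ such that, if $m\le(1-\eps)m^*$, then a.a.s.
\[
 \log H_r(\dvec)\le r^{-c}\log\binom{\binom nr}{m}.
\]
\end{itemize}
\end{theorem}

The upper bound on $m$ allows every polynomial number of edges. If $m/m^*$ tends to a constant $y\ne1$, the two parts give, a.a.s.,
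\[
 \log H_r(\dvec)=\bigl(\max\{y-1,0\}+o(1)\bigr)\,\frac{t-1}{2}\binom nt\log r .
\]

\subsection{Random hypergraphs with the same degrees}

For edges of linear size we can also describe the hypergraphs being counted. The \emph{overlap} of two $r$-uniform hypergraphs with $m$ edges is
\[
 \ov(G,G'):=\frac1{mr}\sum_{e'\in G'}\max_{e\in G}|e\cap e'| .
\]
When $r=\Theta(n)$ and $m=e^{o(n)}$, two independent random hypergraphs a.a.s.\ have overlap $p+o(1)$.

\begin{theorem}\label{thm:overlap}
Fix $\eps>0$, let $p=r/n$ tend to a limit in $(0,\frac12)$, and let $1\le m\le e^{o(n)}$. Let $G$ be a uniformly random simple $r$-uniform hypergraph with $m$ edges, and choose $G'$ uniformly among those with the same $t$-degree sequence as $G$.
\begin{itemize}
\item[\emph{(a)}] If $m\le(1-\eps)m^*$, then a.a.s.\ $\ov(G,G')=1-o(1)$.
\item[\emph{(b)}] If $m\ge(1+\eps)m^*$, then a.a.s.\ $\ov(G,G')=p+o(1)$.
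\end{itemize}
\end{theorem}

Both theorems concern typical sequences, so they do not count designs, and Theorem~\ref{thm:main} does not have relative error $o(1)$. We expect that a.a.s.\ $H_r(\dvec)=1$ when $m\le(1-\eps)m^*$, but we do not prove this.

\subsection{Structure of the paper}

Section~\ref{s:outline} states three lemmas and deduces Theorem~\ref{thm:main} from them and from an entropy bound for sums, which is proved in Section~\ref{s:sums}. The first lemma is proved in Section~\ref{s:link} and the other two in Section~\ref{s:recurrence}. Theorem~\ref{thm:overlap} is proved in Section~\ref{s:overlap}.

\section{Proof outline for Theorem~\ref{thm:main}}\label{s:outline}

We write $\Ent$ for Shannon entropy and $\Inf$ for mutual information; see~\cite{CT} for their standard properties. We often use the bound
\begin{equation}\label{gauss}
 \Ent(Y)\le\tfrac12\log\bigl(2\pi e(v+\tfrac1{12})\bigr)
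\end{equation}
for an integer random variable $Y$ of variance at most $v$.

We may assume that $0<\eps\le1/(4t^2)$. Constants $C$ depend only on $t$. Constants $c>0$, and those implicit in asymptotic notation, may also depend on $\eps$. All may change from line to line, and $n$ is taken sufficiently large. Put
\[
 s:=t-1,\qquad L:=\frac s2\log r,\qquad \beta:=\frac{s^2}{t},\qquad
 m_j:=\binom jt\frac{L}{jh},
\]
so that $m^*=m_n$. With $D:=\binom js$, direct calculation gives
\begin{equation}\label{sizes}
 nh=r^{1+o(1)},\quad m^*p^t=r^{s+o(1)},\quad
 m_jh\le\frac{DL}{t},\quad m_{j+1}-m_j=\frac st\,\frac{DL}{jh}.
\end{equation}

Let $x_1,x_2,\ldots$ be independent uniformly random $r$-subsets of $[n]$. Write $x_a^j=x_a\cap[j]$ and $X^j=(x_1^j,\ldots,x_m^j)$. We have $\Ent(x_a^j)\le jh$. Since $\Prob(\mathrm{Bin}(n,p)=r)\ge1/(n+1)$, the law of $x_a^j$ has density at most $n+1$ with respect to the \emph{$p$-random subset} of $[j]$, which contains each element independently with probability $p$.

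For $x\subseteq[j]$, let $\phi_k(x)$ be the $0$--$1$ vector indexed by the $k$-subsets of $[j]$ that indicates which of them lie in $x$. Define
\[
 S_j=S_j(m):=\sum_{a\le m}\phi_t(x_a^j),\qquad
 F(j,m)=F_t(j,m):=\Ent(X^j\mid S_j).
\]
The chain rule gives
\begin{equation}\label{increment}
 F(j,m)-F(j,m-k)=\Ent\bigl(x_1^j,\ldots,x_k^j\mid S_j(m)\bigr).
\end{equation}
The right side does not decrease with $m$, since conditioning on $x_{m+1}$ reduces $S_j(m+1)$ to $S_j(m)$. Hence $F(j,m)$ is nondecreasing and convex in $m$, with $F(j,0)=0$.

\begin{proposition}\label{prop:main}
If $\eps n\le j\le(1-\eps)n$ and $m\le(1-\eps)m_j$, then $F_t(j,m)\le r^{-c}m^*nh$.
\end{proposition}

The proof is by induction on $t$. In the next three lemmas we assume that $\eps n\le j\le(1-\eps)n$. When $t\ge3$ we also assume that the proposition holds with $s$ in place of $t$.

Let $\xi_a$ be the indicator of $j+1\in x_a$, and let $\xi=(\xi_1,\ldots,\xi_m)$. Then $S_{j+1}=(S_j,Z)$, where
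\[
 Z:=\sum_{a\le m}\xi_a\,\phi_s(x_a^j)\in\Z^D
\]
lists the degrees in the link of vertex $j+1$. Let $R$ be uniform on $\{1,\ldots,\sigma\}^D$ and independent of everything else, where $\sigma=\lfloor r^{\beta/2}\rfloor$. The first lemma says that, once $X^j$ is known, a coarse view of $Z$ determines the new incidences.

\begin{lemma}\label{lem:decode}
If $m\le(1-\eps)m_j$, then $\Ent(\xi\mid X^j,Z+R)\le n^{-2}$.
\end{lemma}

The second lemma will show that uncertainty about the edges appears in the fine structure of $Z$. Put $M:=\lceil m^*r^{-\eps/4}\rceil$.

\begin{lemma}\label{lem:side}
There is a positive integer $k\le r^{\beta-\eps}p^{-s}$ with the following property. Let $W$ be a random variable such that the law of $(W,x_1^j,\ldots,x_M^j)$ is unchanged by permuting the $M$ sets. Define $\gamma$ by $\Ent(x_1^j,\ldots,x_M^j\mid W)=\gamma Mjh$. Then
\[
 \Ent\Bigl(\,\sum_{a\le k}\phi_s(x_a^j)\Bigm|W\Bigr)
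 \ge\bigl((1-C\eps)\gamma-r^{-c}\bigr)\,\frac st\,DL .
\]
\end{lemma}

Together they yield the recurrence.

\begin{lemma}\label{lem:rec}
Let $\lambda_j=(1-C\eps)(m_{j+1}-m_j)/M$ for a suitable constant $C\ge1$. If $8M\le m\le(1-\eps)m_j$, then
\[
 F(j+1,m)\le(1-\lambda_j)F(j,m)+\lambda_jF(j,m-M)+r^{-c}m^*h .
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $(j_0,m)$ satisfy the hypotheses. We apply Lemma~\ref{lem:rec} with a smaller constant $\delta$ in place of $\eps$, and put $\eta=C\delta$. Since $m_{j_0}=\Omega(m^*)$, we can choose $\delta$, depending only on $t$ and $\eps$, so that
\[
 m\le(1-\eta)m_{j_0}-3\eta m^*.
\]
Note that $0\le\lambda_j\le1$, as $m_{j+1}-m_j=O(m^*/n)$.

Define a random walk backwards in $j$. Start with $w_{j_0}=m$. Independently at each step, let $w_j=w_{j+1}-M$ with probability $\lambda_j$, and $w_j=w_{j+1}$ otherwise. Then $\E w_j\le(1-\eta)m_j-3\eta m^*$, and the total variance of the steps is at most $Mm^*$. By Kolmogorov's inequality, with probability $1-O(M/m^*)$ we have
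\begin{equation}\label{walk}
 w_j\le(1-\eta)m_j-2\eta m^*
\end{equation}
for all $j$ with $\delta n\le j\le j_0$.

Stop the walk when $w_j<8M$ or when \eqref{walk} fails. It has stopped by $j=\lceil\delta n\rceil$, where the right side of \eqref{walk} is negative. Every step taken before then satisfies the hypotheses of Lemma~\ref{lem:rec}. Therefore $F(j_0,m)$ is at most the expected value of $F(j,w_j)$ at the stopping time, plus $nr^{-c}m^*h$. As $F(j,w)\le wnh$, that expected value is $O(Mnh)$. This proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m_0=\lfloor(1-\eps)m^*\rfloor$. Choose a constant $\delta>0$ such that $j=\lfloor(1-\delta)n\rfloor$ satisfies $m_0\le(1-\delta)m_j$. By symmetry, Lemma~\ref{lem:decode} applies to every vertex after $j$, and $S_n$ contains the link degrees of each such vertex. Hence $F(n,m_0)\le F(j,m_0)+1$. By Proposition~\ref{prop:main} and convexity,
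\begin{equation}\label{below}
 F(n,m)\le r^{-c}mnh\qquad\text{for }m\le m_0 .
\end{equation}

Let $\mathcal{A}$ be the event that $x_1,\ldots,x_m$ are distinct. It has probability $1-o(1)$, and conditional on it the sets form a uniformly random simple hypergraph. Now $F(n,m)$ is the expected logarithm of the number of $m$-tuples with degree sequence $S_n$, and this number is at least $H_r(S_n)$. Also $\log\binom{\binom nr}{m}\ge mnh/3$. So (b) follows from \eqref{below} and Markov's inequality.

Next let $m\ge m^*$. Put $v=m_0p^t=r^{s+o(1)}$ and $q=\lfloor m/m_0\rfloor$. By \eqref{below},
\[
 \Ent(S_n(m_0))\ge(1-2\eps)\,\tfrac12\tbinom nt\log v .
\]
If $q\ge v^\eps$, apply Lemma~\ref{lem:vector}(a) below to $q$ independent copies of $S_n(m_0)$. If $q<v^\eps$, use the fact that $\Ent(S_n(m))$ is nondecreasing in $m$. In both cases $\Ent(S_n(m))\ge(1-C\eps)\frac12\binom nt\log d$. Since $\eps$ is arbitrary and \eqref{gauss} gives a matching upper bound,
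\begin{equation}\label{above}
 \Ent(S_n(m))=\bigl(\tfrac12+o(1)\bigr)\tbinom nt\log d\qquad\text{for }m\ge m^*.
\end{equation}

Let $P$ be the probability function of $S_n$, and let $P'$ be the product of its marginals. Each marginal is binomial, with point probabilities $O(d^{-1/2})$ and entropy at most $\frac12\log d+O(1)$. Hence
\[
 \E\,\bigl|-\log P'(S_n)-\tfrac12\tbinom nt\log d\bigr|=O(n^t).
\]
Moreover $\E\bigl(\log(P'(S_n)/P(S_n))\bigr)_+\le\E\bigl(P'(S_n)/P(S_n)\bigr)\le1$. So the positive part of $-\log P(S_n)-\frac12\binom nt\log d$ has mean $O(n^t)$. By \eqref{above}, its negative part has mean $o(n^t\log d)$. It follows that a.a.s.
\[
 P(S_n)=d^{-(1/2+o(1))\binom nt}.
\]
Finally, Markov's inequality shows that a.a.s.\ $\Prob(\mathcal{A}\mid S_n)\ge\frac12$. In that case $H_r(S_n)/\binom{\binom nr}{m}=\Theta(P(S_n))$, which proves (a).
\end{proof}

\section{Entropy bounds for sums}\label{s:sums}

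We use the following inequality of Kesten~\cite{Kesten}. If $Y_1,\ldots,Y_q$ are independent integer random variables and $Q_i=\max_y\Prob(Y_i=y)$, then
\begin{equation}\label{kesten}
 \max_y\Prob(Y_1+\cdots+Y_q=y)\le\frac{C\max_iQ_i}{\bigl(\sum_i(1-Q_i)\bigr)^{1/2}},
\end{equation}
where $C$ is absolute. Our variables will be only nearly independent.

\begin{lemma}\label{lem:scalar}
Let $Y_1,\ldots,Y_q$ be integer random variables with finite support and sum $Y$. Put
\[
 \bar H=\frac1q\sum_i\Ent(Y_i),\quad
 \Delta=q\bar H-\Ent(Y_1,\ldots,Y_q),\quad
 \theta=\frac1q\sum_i\bigl(1-\max_y\Prob(Y_i=y)\bigr).
\]
\begin{itemize}
\item[\emph{(a)}] We have $\Ent(Y)+\Delta\ge\frac12\log(q\theta)-C$.
\item[\emph{(b)}] Suppose that the average variance of the $Y_i$ is at most $w$, that $w$ is large in terms of $\eps$, and that $q\ge w^{\eps/2}$. With $\rho=\log(qw)/\log w$, we have
\[
 \Ent(Y)+\Delta\ge(1-\eps)\rho\bar H-q^{-1/3}.
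\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mu_i$ be the law of $Y_i$. Then $\Delta$ is the relative entropy of the joint law with respect to $\mu_1\times\cdots\times\mu_q$. Passing to the sum cannot increase relative entropy, so
\begin{equation}\label{transfer}
 \Ent(Y)+\Delta\ge-\log\max_y\,(\mu_1*\cdots*\mu_q)(y).
\end{equation}
Part (a) follows from \eqref{kesten}.

For (b), suppose first that $\theta\le q^{-1/2}$. Condition on whether $Y_i$ equals a fixed most likely value, and apply \eqref{gauss} and Jensen's inequality. This gives
\[
 \bar H\le h(\theta)+\tfrac\theta2\log(Cw/\theta)\le Cq^{-1/2}\log(qw),
\]
so $\rho\bar H\le q^{-1/3}$ and there is nothing to prove. If $\theta>q^{-1/2}$ and $\rho\bar H\le\frac15\log q$, then (a) suffices. In the remaining case $\bar H\ge c\log w$, so it is enough to prove that
\begin{equation}\label{additive}
 \Ent(Y)+\Delta\ge\rho\,(\bar H-C\log\log w).
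\end{equation}

Let $\ell_i=\lfloor-\log\mu_i(Y_i)\rfloor$, let $\mu_i'$ be the law of $Y_i$ given $\ell_i$, and let $a_i=-\log\max_y\mu_i'(y)$. The nonzero values of $\mu_i'$ are within a factor $e$ of each other, so $\E a_i\ge\Ent(Y_i)-\Ent(\ell_i)-1$. Since $\ell_i$ is a nonnegative integer with mean at most $\Ent(Y_i)$, we have $\Ent(\ell_i)\le1+\log(1+\Ent(Y_i))$. Also, $\mu_i'$ has variance at least $(e^{2a_i}-1)/12$, so $\frac1q\sum_i\E e^{2a_i}\le13w$. Consequently
\[
 \bar a:=\frac1q\sum_i\min\{a_i,\tfrac12\log w\}
 \qquad\text{satisfies}\qquad
 \E\bar a\ge\bar H-C\log\log w .
\]
If $\bar a\ge2$, then at least $q/\log w$ indices have $a_i\ge\bar a-1$. Applying \eqref{kesten} to these indices, and using $\rho\bar a\le\bar a+\frac12\log q$, we get
\[
 -\log\max_y\,(\mu_1'*\cdots*\mu_q')(y)\ge\rho\,(\bar a-C\log\log w).
\]
This inequality is trivial if $\bar a<2$. Now apply the argument for \eqref{transfer} conditionally on $(\ell_1,\ldots,\ell_q)$, with reference measure $\mu_1'\times\cdots\times\mu_q'$. By the chain rule, the expected conditional relative entropy is at most $\Delta$. Taking expectations gives \eqref{additive}.
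\end{proof}

\begin{lemma}\label{lem:vector}
Let $Z_1,\ldots,Z_q$ be random vectors in $\Z^N$ with finite support, and let $W$ be any random variable. Put
\[
 J=\frac1q\,\Ent(Z_1,\ldots,Z_q\mid W),\qquad
 \Delta=\sum_i\Ent(Z_i\mid W)-qJ .
\]
\begin{itemize}
\item[\emph{(a)}] If every coordinate of every $Z_i$ has variance at most $v$, where $v\ge r^\eps$ and $q\ge v^\eps$, then
\[
 \Ent(Z_1+\cdots+Z_q\mid W)+\Delta\ge(1-2\eps)\,\frac{\log(qv)}{\log v}\,(J-Nr^{-c}).
\]
\item[\emph{(b)}] If the $Z_i$ are independent before conditioning on $W$, every coordinate is a Bernoulli variable with mean $p$, and $qp\ge r^{2\eps}$, then
\[
 \Ent(Z_1+\cdots+Z_q\mid W)+\Delta\ge\tfrac12\log(qp\,r^{-2\eps})\,(J/h-Nr^{-c}).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\calF_u$ consist of $W$ and the first $u-1$ coordinates of all the $Z_i$. Let $\bar H_u$, $\Delta_u$ and $\theta_u$ be the quantities of Lemma~\ref{lem:scalar} for the law of $(Z_{1u},\ldots,Z_{qu})$ given $\calF_u$. The chain rule shows that
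\[
 \Ent\Bigl(\sum_iZ_i\Bigm|W\Bigr)\ge\sum_u\Ent\Bigl(\sum_iZ_{iu}\Bigm|\calF_u\Bigr),\qquad
 \sum_u\E\Delta_u\le\Delta,\qquad
 \sum_u\E\bar H_u\ge J .
\]

For (a), apply Lemma~\ref{lem:scalar}(b) with $w=v^{1+\eps}$ whenever the average conditional variance $\bar v$ is at most $w$. Since $\E\bar v\le v$, inequality \eqref{gauss} shows that the event $\bar v>w$ contributes $O(v^{-\eps}\log v)$ to $\E\bar H_u$. Summing over $u$ proves (a).

For (b), let $\bar p$ be the average of the conditional means. Then $\E|\bar p-p|\le(p/q)^{1/2}\le pr^{-\eps}$. By concavity, $\bar H_u\le h(\bar p)\le h\cdot(1+|\bar p-p|/p)$. Also $\bar H_u\le h(\theta_u)$, which is at most $r^{-\eps/2}h$ when $\theta_u<pr^{-\eps}$. Therefore
\[
 \Prob(\theta_u\ge pr^{-\eps})\ge\E\bar H_u/h-r^{-c}.
\]
Apply Lemma~\ref{lem:scalar}(a) on this event and sum over $u$.
\end{proof}

\section{The link of a vertex}\label{s:link}

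In this section we prove Lemma~\ref{lem:decode}. Let $\T=\mathbb{R}/\Z$, write $e(z)=e^{2\pi iz}$, and let $\|z\|$ be the distance from $z$ to $\Z$. Every torus has volume~1.

\subsection{A volume estimate}

\begin{lemma}\label{lem:volume}
Let $\eps n\le j\le n$ and $1\le K\le r^{o(1)}$. For $\theta\in\T^D$ put $\psi(\theta)=\E\,e(\theta\cdot\phi_s(x))$, where $x$ is a $p$-random subset of $[j]$. Then
\[
 \vol\{\theta:|\psi(\theta)|\ge e^{-K}\}\le\exp\bigl(-(1-o(1))DL\bigr).
\]
\end{lemma}

\begin{proof}
Fix a large integer $Q$ and take $Q$ disjoint subsets of $[j]$ of size $N=\lfloor j/Q\rfloor$, so that $pN=\Theta(r)$. Let $u_1,u_2,\ldots\in\{0,\pm1\}^N$ be independent, each the difference of the indicator vectors of two independent $p$-random sets. For $\alpha\in\T^{N^l}$ define
\[
 b_l(\alpha):=\E\,e\bigl(\alpha\cdot(u_1\otimes\cdots\otimes u_l)\bigr).
\]
Choose $s$ of the $Q$ subsets, and let $\alpha$ be the block of $\theta$ indexed by their transversals. Condition on $x$ outside these subsets and apply the Cauchy--Schwarz inequality once for each of them. This removes every monomial that misses one of the subsets, and gives $|\psi(\theta)|^{2^s}\le b_s(\alpha)$. Different choices give disjoint blocks, which together contain $(1-O(1/Q))D$ coordinates. As $Q$ is arbitrary, it suffices to prove that
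\begin{equation}\label{multilinear}
 \vol\{\alpha:b_l(\alpha)\ge e^{-K}\}\le r^{-(l/2-o(1))N^l}
\end{equation}
for $1\le l\le s$ and all $K$ as in the statement. We use induction on $l$.

Put $I=N^{l-1}$ and $u=u_1\otimes\cdots\otimes u_{l-1}$, with $u=1$ if $l=1$. Let $\nu$ be a probability measure with density at most $e^K$ with respect to the law of $u$. For $z\in\T^I$ define $\|z\|_\nu=(\E_\nu\|z\cdot u\|^2)^{1/2}$. This satisfies the triangle inequality. Let $\calB(\rho)=\{z:\|z\|_\nu\le\rho\}$, and put $\delta=(K\log r/(pN))^{1/2}=r^{-1/2+o(1)}$. We claim that, uniformly in $\nu$,
\begin{equation}\label{ball}
 \vol\calB(\delta)\le r^{-(l/2-o(1))I}.
\end{equation}

This is clear for $l=1$, so let $l\ge2$. Put $V=\vol\calB(1/7)$ and $g(u)=\int_{\calB(1/7)}e(z\cdot u)\,dz$. For $z\in\calB(1/7)$ we have $\E_\nu\cos(2\pi z\cdot u)\ge\frac12$. Hence $\E|g(u)|^2\ge e^{-K}V^2/4$. On the other hand,
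\[
 \E|g(u)|^2=\iint_{\calB(1/7)^2}b_{l-1}(z-z')\,dz\,dz'
 \le\tfrac18e^{-K}V^2+V\vol\{b_{l-1}\ge\tfrac18e^{-K}\}.
\]
The induction hypothesis now gives $V\le r^{-((l-1)/2-o(1))I}$.

Let $A=\lfloor1/(7\delta)\rfloor=r^{1/2-o(1)}$, and let $\Omega$ be the set of $z\in\calB(2\delta)$ with $Az=0$. Multiplication by $A$ has Jacobian $A^I$ and maps $\calB(\delta)$ into $\calB(1/7)$. It is at most $|\Omega|$-to-one on $\calB(\delta)$. Thus
\[
 \vol\calB(\delta)\le|\Omega|\,A^{-I}V .
\]
Each $u_i$ has $O(r)$ nonzero entries except with probability $e^{-\Omega(r)}$, so $\E_\nu(u\cdot u)=O(r^{l-1})$. If $\rho$ is a small enough constant times $r^{-(l-1)/2}$, Markov's inequality shows that at least half of the cube $[-\rho/2,\rho/2]^I$ lies in $\calB(1/14)$. Since $\rho<1/A$, the translates of this part of the cube by the points of $\Omega$ are disjoint. They lie in $\calB(1/7)$, so $|\Omega|\le2\rho^{-I}V$. Hence $\vol\calB(\delta)\le2(\rho A)^{-I}V^2$, which gives \eqref{ball}.

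It remains to deduce \eqref{multilinear}. Split $\alpha$ along its last index into slices $\alpha_1,\ldots,\alpha_N\in\T^I$. Let $\chi(z)=|1-p+pe(z)|^2$, so that $0\le\chi(z)\le1-8p\|z\|^2$. Averaging over $u_l$ gives $b_l(\alpha)=\E\prod_i\chi(\alpha_i\cdot u)$.

Suppose that $b_l(\alpha)\ge e^{-K}$. Let $\nu_i$ be the law of $u$ reweighted by $\prod_{i'<i}\chi(\alpha_{i'}\cdot u)$. It depends only on the earlier slices and has density at most $e^K$. Moreover,
\[
 e^{-K}\le b_l(\alpha)=\prod_i\E_{\nu_i}\chi(\alpha_i\cdot u)
 \le\exp\Bigl(-8p\sum_i\|\alpha_i\|_{\nu_i}^2\Bigr).
\]
So $\|\alpha_i\|_{\nu_i}\le\delta$ for all but at most $N/\log r$ indices $i$. There are at most $2^N$ choices for the exceptional indices. For each choice, integrating one slice at a time and using \eqref{ball} gives \eqref{multilinear}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:decode}}

Put $Y_a=R+\sum_{b\le a}\xi_b\phi_s(x_b^j)$. Revealing the $\xi_a$ in reverse order gives
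\begin{equation}\label{peel}
 \Ent(\xi\mid X^j,Z+R)\le\sum_{a\le m}\Ent(\xi_a\mid x_1^j,\ldots,x_a^j,Y_a).
\end{equation}
Fix $a$, and let $f^2$ be the probability function of $Y_{a-1}$ given $x_1^j,\ldots,x_{a-1}^j$, where $f\ge0$. The function $f$ is independent of $x_a$. Since $h(z)\le2\sqrt{z(1-z)}$, the $a$th term of \eqref{peel} is at most
\begin{equation}\label{affinity}
 \E\sum_yf(y)\,f\bigl(y-\phi_s(x_a^j)\bigr).
\end{equation}

Let $\bar m=\lfloor(1-\eps)m_j\rfloor$. Let $\Lambda$ be the set of values that $Y_{a-1}$ can take, given $x_1^j,\ldots,x_{a-1}^j$, when at most $(1+\eps/2)p\bar m$ of the $\xi_b$ equal~1. By \eqref{sizes},
\[
 \log|\Lambda|\le D\log\sigma+(1+\eps/2)\bar mh\le\Bigl(1-\frac{\eps}{2t}\Bigr)DL .
\]
The $\xi_b$ are independent with mean $p$, and $p\bar m\ge\sqrt n$. By Chernoff's inequality, $\Prob(Y_{a-1}\notin\Lambda)\le e^{-c\sqrt n}$. Therefore replacing $f$ by $f_1=f\mathbf{1}_\Lambda$ changes \eqref{affinity} by at most $e^{-c\sqrt n}$.

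As $f_1\ge0$, we may next replace $x_a^j$ by a $p$-random set $x$, at the cost of a factor $n+1$. The Fourier transform of $f_1$ satisfies $\int|\hat f_1|^2\le1$ and $|\hat f_1|^2\le|\Lambda|$. With $K=(t+4)\log n$, Parseval's identity and Lemma~\ref{lem:volume} give
\[
 \E_x\sum_yf_1(y)f_1\bigl(y-\phi_s(x)\bigr)
 \le\int|\hat f_1|^2|\psi|
 \le e^{-K}+|\Lambda|\vol\{|\psi|\ge e^{-K}\}\le2e^{-K}.
\]
Since $m\le n^t$, the sum in \eqref{peel} is at most $n^{-2}$. \qed

\section{The recurrence}\label{s:recurrence}

In this section $j$ is fixed, and we write $x_a$ for $x_a^j$.

\subsection{Proof of Lemma~\ref{lem:side}}

If $s=1$, let $k_0=1$. If $s\ge2$, let
\[
 k_0=\Bigl\lfloor(1-\eps)\,\frac{s-1}{2}\,\frac{D\log r}{jh}\Bigr\rfloor .
\]
In the latter case the induction hypothesis gives $F_s(j,k_0)\le r^{-c}k_0jh$. Let $k=qk_0$ be the largest multiple of $k_0$ with $kp^s\le r^{\beta-\eps}$.

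We first make $k$ of the sets nearly independent. Put $M'=Mr^{-\eps/4}$, and note that $k=o(M')$. By exchangeability, the numbers
\[
 \eta_u:=\Ent(x_{u+1}\mid W,x_1,\ldots,x_u)\qquad(0\le u<M)
\]
are nonincreasing. They lie in $[0,jh]$ and sum to $\gamma Mjh$, so $\eta_u\ge(\gamma-u/M)jh$. Among the multiples of $k$ in $[0,M']$ there is some $u$ with $\eta_u-\eta_{u+k}\le kjh/M'$. Fix this $u$, and put $W'=(W,x_1,\ldots,x_u)$ and $B=(x_{u+1},\ldots,x_{u+k})$. Then
\begin{equation}\label{pinned}
 \Ent(B\mid W')\ge(\gamma-r^{-c})kjh .
\end{equation}
Furthermore, by \eqref{sizes},
\begin{equation}\label{correlation}
 \sum_{i=1}^k\Ent(x_{u+i}\mid W')-\Ent(B\mid W')
 \le\frac{k^2jh}{M'}
 \le Dp\,r^{1+2\beta-2s-3\eps/2+o(1)}\le Dr^{-\eps}.
\end{equation}
The last step uses $2\beta-2s=-2s/t\le-1$.

Divide $B$ into $q$ groups of size $k_0$, and let $Z_i$ be the sum of $\phi_s$ over the $i$th group. By exchangeability, the entropy in the lemma is at least $\Ent(Z_1+\cdots+Z_q\mid W')$. We apply Lemma~\ref{lem:vector} with $W'$ in place of $W$. By data processing, its quantity $\Delta$ is at most the left side of \eqref{correlation}.

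If $s=1$, then $D=j$ and $qp\sim r^{\beta-\eps}$, while \eqref{pinned} gives $J/h\ge(\gamma-r^{-c})D$. The result follows from Lemma~\ref{lem:vector}(b), because $\frac\beta2\log r=\frac stL$.

If $s\ge2$, each coordinate of $Z_i$ has variance at most $v:=k_0p^s=r^{s-1+o(1)}$. Since $\beta=s-1+1/t$, we have $q=r^{1/t-\eps+o(1)}\ge v^\eps$. By \eqref{pinned} and the induction hypothesis,
\[
 J\ge\frac1q\,\Ent(B\mid W')-F_s(j,k_0)\ge(\gamma-r^{-c})k_0jh .
\]
Here $k_0jh=(1-\eps+o(1))\frac12D\log v$, and $\log(qv)=(\beta-\eps+o(1))\log r$. The result now follows from Lemma~\ref{lem:vector}(a). \qed

\subsection{Proof of Lemma~\ref{lem:rec}}

Since $S_{j+1}=(S_j,Z)$, we have
\[
 F(j+1,m)-F(j,m)=\Ent(\xi\mid X^j)-\Ent(Z\mid S_j).
\]
Split the last term as $\Ent(Z\mid S_j)=\Inf(Z;Z+R\mid S_j)+\Ent(Z\mid Z+R,S_j)$. By Lemma~\ref{lem:decode},
\begin{align*}
 \Inf(Z;Z+R\mid S_j)&=\Ent(Z+R\mid S_j)-\Ent(R)\ge\Ent(Z+R\mid X^j)-\Ent(R)\\
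 &=\Inf(\xi;Z+R\mid X^j)\ge\Ent(\xi\mid X^j)-n^{-2}.
\end{align*}
Therefore
\begin{equation}\label{fine}
 F(j+1,m)\le F(j,m)-\Ent(Z\mid Z+R,S_j)+n^{-2}.
\end{equation}

Given $X^j$, the $\xi_a$ are independent with means $p_a=(r-|x_a|)/(n-j)$. By the hypergeometric tail bound, all $p_a$ lie in $[p/2,3/4]$ except with probability $me^{-cr}=n^{-\omega(1)}$. Redefine $p_a$ to be $p$ whenever it lies outside this interval. The variables $Z$, $R$ and $S_j$ take at most $\exp(n^{O(1)})$ values, so this changes the entropy in \eqref{fine} by $o(1)$.

We can now generate $\xi$ as follows. Independently of $X^j$ and of each other, label the indices \emph{in} with probability $p/2$, \emph{out} with probability $1/4$, and \emph{free} otherwise. Set $\xi_a=1$ if $a$ is in and $\xi_a=0$ if $a$ is out. If $a$ is free, set $\xi_a=1$ with probability $(p_a-p/2)/(3/4-p/2)$.

Take $k$ from Lemma~\ref{lem:side}. We have $k=o(pM)$, $pM\ge\sqrt n$ and $m\ge8M$. So with probability $1-n^{-\omega(1)}$, at least $k$ indices are in and at least $M$ are out. Conditioning cannot increase entropy, so it suffices to work conditionally on such a labelling. Renumber the indices so that $1,\ldots,k$ are in and $k+1,\ldots,M$ are out. Then $Z=Z'+Z''$, where
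\[
 Z'=\sum_{a\le k}\phi_s(x_a),\qquad Z''=\sum_{a>M}\xi_a\phi_s(x_a).
\]
Put $W=(S_j,Z'')$. Conditioning further on $Z''$ gives
\begin{equation}\label{split}
 \Ent(Z\mid Z+R,S_j)\ge\Ent(Z'\mid Z'+R,W)
 \ge\Ent(Z'\mid W)-\bigl(\Ent(Z'+R)-\Ent(R)\bigr).
\end{equation}

Each coordinate of $Z'$ lies in $[0,k]$ and has variance at most $r^{\beta-\eps}$. By Chebyshev's inequality, it is within $r^{\beta/2-\eps/4}$ of its mean with probability at least $1-r^{-\eps/2}$. So each coordinate of $Z'+R$ has entropy at most $\log\sigma+r^{-c}$. The term subtracted in \eqref{split} is therefore at most $Dr^{-c}$.

The variable $W$ has the symmetry required in Lemma~\ref{lem:side}. By \eqref{increment} and the bound $\Ent(Z'')\le D\log(m+1)$, the corresponding $\gamma$ satisfies
\[
 \gamma\ge\frac{F(j,m)-F(j,m-M)}{Mjh}-r^{-c}.
\]
Lemma~\ref{lem:side} and \eqref{sizes} now give
\[
 \Ent(Z'\mid W)\ge(1-C\eps)\,\frac{m_{j+1}-m_j}{M}\,\bigl(F(j,m)-F(j,m-M)\bigr)-r^{-c}DL .
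\]
As $DL=O(m^*h)$, substitution into \eqref{split} and \eqref{fine} completes the proof. \qed

\section{The overlap of two realisations}\label{s:overlap}

Let $X=(x_1,\ldots,x_m)$, and let $X'=(x_1',\ldots,x_m')$ be a conditionally independent copy of $X$ given $S_n$. Both a.a.s.\ consist of distinct sets. So the pair of hypergraphs that they define is within total variation distance $o(1)$ of $(G,G')$. By exchangeability, it suffices to show that $\max_a|x_a\cap x_1'|/r$ is a.a.s.\ $1-o(1)$ in case (a) and $p+o(1)$ in case (b). In this section constants may depend on $\lim p$.

\begin{proof}[Proof of Theorem~\ref{thm:overlap}(b)]
The quantity
\[
 \Inf(x_1;S_n(m))=\Ent(S_n(m))-\Ent(S_n(m-1))
\]
is nonincreasing in $m$. By \eqref{above}, its sum over $\lceil m^*\rceil<m\le(1+\eps)m^*$ is $o(m^*n)$. Hence it is $o(n)$ for all $m\ge(1+\eps)m^*$, and so $\Inf(x_1';X)=o(n)$.

Fix $\delta>0$, and consider the event that $\bigl||x_a\cap x_1'|-pr\bigr|>\delta n$ for some $a$. If $x_1'$ and $X$ were independent, its probability would be at most $me^{-\Omega(n)}=e^{-\Omega(n)}$. By data processing for relative entropy, its true probability is at most $(\Inf(x_1';X)+\log2)/\Omega(n)=o(1)$.
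\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:overlap}(a)]
We use the first $j$ vertices to find a short list of candidate edges, and the remaining vertices to test the candidates. Fix a small $\delta>0$ such that $j=\lfloor(1-\delta)n\rfloor$ satisfies $(1-\eps/2)m^*\le(1-\delta)m_j$. Proposition~\ref{prop:main}, \eqref{increment} and convexity give $\Ent(x_1^j\mid S_j)=O(n^{1-b})$ for some constant $b\in(0,1)$. Define
\[
 \calL:=\bigl\{y\subseteq[j]:\Prob(x_1^j=y\mid S_j)\ge\exp(-n^{1-b/2})\bigr\}.
\]
Then $|\calL|\le\exp(n^{1-b/2})$. By Markov's inequality, a.a.s.\ $x_1'\cap[j]\in\calL$.

Identify sets with their indicator vectors, and for $y\subseteq[j]$ put
\[
 g_a=g_a(y):=\frac{1}{jp(1-p)}\sum_{i\le j}(x_{ai}-p)(y_i-p).
\]
We have $|g_a|\le1/p$. For fixed $y$, Hoeffding's inequality gives $\Prob(|g_a|\ge\tau)\le2(n+1)e^{-\Omega(\tau^2n)}$. Let $C_0$ be a large constant and put $\tau_0=C_0\sqrt{\log n/n}$. For $\tau\ge\tau_0$, the probability that more than $C_0\tau^{-2}$ indices satisfy $|g_a|\ge\tau$ is at most $4^{-n}$. Take a union bound over all $y$ and all $\tau=2^i\tau_0\le1/p$, and recall that $m=O(n^s\log n)$. It follows that a.a.s., for every $y$ and each fixed $l\ge2$,
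\begin{equation}\label{powers}
 \sum_ag_a^{2s}\le\log^{t+1}n,\qquad
 \Phi_X(y):=\sum_ag_a^{2sl}\le C_1\max_a|g_a|^{2sl-3}+o(1),
\end{equation}
where $C_1$ does not depend on $l$.

Let $\zeta$ be symmetric on $\{0,\pm1\}$ with $\Prob(\zeta\ne0)=2p(1-p)$, and let $\kappa_u$ be its $u$th cumulant. At the limiting value of $p$, the function $\log\E e^{z\zeta}$ is even and is not a polynomial. So there are arbitrarily large $l$ for which $\kappa_{2l}$ has a nonzero limit. Fix such an $l$ with $(2C_1)^{-1/(2sl-3)}\ge1-\delta$.

We claim that a.a.s., simultaneously for all $y\in\calL$, the value $\Phi_X(y)$ is within $o(1)$ of a function of $y$ and $S_n$ alone. For $1\le i\le q:=\lfloor\delta n/4\rfloor$, define
\[
 \zeta_{ai}:=x_{a,j+2i-1}-x_{a,j+2i},\qquad W_i:=\sum_a\zeta_{ai}\,g_a^s .
\]
Each $W_i$ is a linear combination of the degrees of sets of size at most $t$, with coefficients depending on $y$. Since all edges have size $r$, these degrees are determined by $S_n$.

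Condition on a value of $X^j$ satisfying \eqref{powers}. This fixes $\calL$ and the $g_a$. Expose the $q$ pairs of vertices in turn. Given the past, the $\zeta_{ai}$ for $a\le m$ are independent and symmetric. By the hypergeometric tail bound, a.a.s.\ each of them is nonzero with conditional probability $2p(1-p)+O(n^{-1/3})$, at every step. This event does not involve $y$, and we stop the exposure if it fails.

By \eqref{powers}, $W_i$ is conditionally subgaussian with polylogarithmic variance parameter. For $u\le2l$, its $u$th conditional cumulant is $\kappa_u\sum_ag_a^{su}+O(n^{-1/4})$. So its $u$th conditional moment is $\mu_u+O(n^{-1/5})$, where $\mu_u$ is the $u$th moment determined by the cumulants $\kappa_u\sum_ag_a^{su}$. The $\mu_u$ are at most polylogarithmic.

Let $\widetilde W_i$ be $W_i$ truncated at $\pm n^{b/(40l)}$. Truncation changes the conditional moments by $n^{-\omega(1)}$. By Azuma's inequality,
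\[
 \frac1q\sum_{i\le q}\widetilde W_i^{\,u}=\mu_u+O(n^{-b/20})\qquad\text{for all }u\le2l,
\]
except with probability $\exp(-\Omega(n^{1-b/5}))$. This permits a union bound over $\calL$. The cumulant $\kappa_{2l}\Phi_X(y)$ is a fixed polynomial in $\mu_1,\ldots,\mu_{2l}$, so the claim follows.

The claim applies equally to $X'$, with the same list and the same function of $S_n$. Also, a.a.s.\ every set in $X$ and $X'$ meets $[j]$ in $pj+o(n)$ vertices. Take $y=x_1'\cap[j]$. Then a.a.s.
\[
 \Phi_X(y)=\Phi_{X'}(y)+o(1)\ge1-o(1),
\]
because $x_1'$ itself contributes $1+o(1)$ to $\Phi_{X'}(y)$. By \eqref{powers} and the choice of $l$, some $a$ has $|g_a|\ge1-\delta$. But
\[
 g_a=\frac{|x_a\cap y|/j-p^2}{p(1-p)}+o(1)\ge-\frac{p}{1-p}-o(1).
\]
Since $\lim p<\frac12$ and $\delta$ is small, we must have $g_a\ge1-\delta$. This gives $|x_a\cap x_1'|\ge(1-\delta)^2r-o(n)$. As $\delta$ can be arbitrarily small, the proof is complete.
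\end{proof}

\end{document}
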